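\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
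\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ahf}{\cA_{\bH\mid\bF}}
\newcommand{\Qa}{Q_{\mathrm{act}}}
\newcommand{\Qi}{Q_{\mathrm{in}}}
\newcommand{\Sa}{S_{\mathrm{act}}}
\newcommand{\Si}{S_{\mathrm{in}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rank}{rank}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Commensurators of lattices in arbitrary Lie groups]{Abstract Commensurators of Lattices in Arbitrary Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
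\maketitle

\begin{abstract}
Let $\Gamma$ be a lattice in a connected Lie group $G$. We compute the abstract commensurator of $\Gamma$ in terms of the rational points of an algebraic group, the commensurator of a lattice in a semisimple group, and a space of virtual cocycles. The formula is exact when $G$ is linear, and holds up to finite index for every $G$. We deduce necessary and sufficient conditions for $\Comm(\Gamma)$ to be linear, and for it to be the group of $\Q$-points of an algebraic group up to finite index. This extends a theorem of Studenmund, which requires $G$ to be linear with simply-connected radical and $\Gamma$ to have no quotient lattice in $\SO(1,n)$ or $\SU(1,n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{partial automorphism} of a group $\Gamma$ is an isomorphism from one finite index subgroup to another. After identifying those that agree on a finite index subgroup, one obtains a group $\Comm(\Gamma)$, the \emph{abstract commensurator}, whose elements are called \emph{commensurations}. We write $\Gamma\doteq\Gamma'$ if the two groups have isomorphic finite index subgroups. In that case $\Comm(\Gamma)\cong\Comm(\Gamma')$.

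Studenmund \cite{Stu} posed the following problem for linear $G$. We treat it without that restriction.

\begin{problem}
Determine $\Comm(\Gamma)$ for a lattice $\Gamma$ in a connected real Lie group $G$.
\end{problem}

\head{Semisimple and solvable $G$:} For an irreducible lattice $\Gamma$ in an adjoint semisimple group without compact factors, there are three cases; see \cite[\S7]{Stu}. If the group is $\PSL_2(\R)$, we call $\Gamma$ \emph{Fuchsian}, and $\Comm(\Gamma)$ is not linear. Otherwise, by work of Borel, Mostow, Prasad, and Margulis, $\Comm(\Gamma)$ consists of the $\Q$-points of an algebraic group if $\Gamma$ is arithmetic, and contains $\Gamma$ with finite index if it is not. For a virtually polycyclic group, Studenmund \cite[1.1]{Stu}, building on Baues and Grunewald \cite{BG}, proved that $\Comm(\Gamma)$ consists of the $\Q$-points of an algebraic group. Solvable $S$-arithmetic groups are treated in \cite{StuS}.

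\head{Superrigid $\Gamma$:} The most general earlier result known to us is \cite[1.2]{Stu}. It gives $\Comm(\Gamma)\cong\cB(\Q)$ for a $\Q$-defined algebraic group $\cB$, provided that $G$ is linear, the radical of $G$ is simply-connected, and $\Gamma$ does not map onto a lattice in a quotient of $G$ locally isomorphic to $\SO(1,n)$ or $\SU(1,n)$. It is observed at the end of \cite{Stu} that the last hypothesis cannot simply be dropped, since homomorphisms $Q\to\Z$ give extra commensurations of $\Z\times Q$.

\head{Arbitrary $G$:} Let $S$ be the largest quotient of $G$ that is semisimple with trivial center and no compact factors. The image $Q$ of $\Gamma$ in $S$ is a lattice, and the kernel $A$ of $\Gamma\to Q$ is virtually polycyclic. Call a simple factor of $S$ \emph{inert} if the corresponding factor of a Levi subgroup centralizes the radical of $G$, and \emph{active} otherwise. This gives a decomposition $S=\Sa\times\Si$.

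By Theorem \ref{structure}, we may pass to a finite index subgroup of $\Gamma$ and assume the following. The lattice $Q$ is a product $Q_1\times\dots\times Q_k$ of torsion-free irreducible lattices, its \emph{factors}. Each factor lies in $\Sa$ or in $\Si$, so that $Q=\Qa\times\Qi$. The $Q$-module
\[
V=Z(A)\otimes\Q
\]
is unchanged by further passage to finite index subgroups. Taking a direct limit over the finite index subgroups $Q'\le Q$, put
\[
\cZ^1(Q,V)=\varinjlim Z^1(Q',V),\qquad \cH^1(Q,V)=\cZ^1(Q,V)/B^1(Q,V),
\]
where $Z^1$ and $B^1$ denote cocycles and coboundaries.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in a connected Lie group $G$. There are a $\Q$-defined algebraic group $\cD$, an embedding of $B^1(Q,V)$ in $\cD(\Q)$, and a linear action of $\cD(\Q)\times\Comm(\Qi)$ on $\cZ^1(Q,V)$ such that
\[
\Comm(\Gamma)\doteq\cG:=\Big(\cZ^1(Q,V)\rtimes\big(\cD(\Q)\times\Comm(\Qi)\big)\Big)\Big/B^1(Q,V),
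\]
where the quotient identifies the two copies of $B^1(Q,V)$. If $G$ is linear, then $\Comm(\Gamma)\cong\cG$.
\end{theorem}

The group $\cD$ is an explicit group of automorphisms of an algebraic group; see \S\ref{splitsection} and \S\ref{twistsection}. Up to finite index, $\Comm(\Qi)$ is the product of the commensurators of the inert factors, which were recalled above. The formula lets us decide when the conclusion of \cite[1.2]{Stu} holds. An abstract group is called \emph{linear} if it embeds in some $\GL_n(\C)$.

\begin{theorem}\label{criteria}
Let $\Gamma$ be a lattice in a connected Lie group $G$.
\begin{enumerate}
\item $\Comm(\Gamma)$ is linear if and only if no inert factor of $Q$ is Fuchsian and $\cH^1(Q,V)$ is finite-dimensional.
\item $\Comm(\Gamma)\doteq\cB(\Q)$ for some $\Q$-defined algebraic group $\cB$ if and only if every inert factor of $Q$ is arithmetic and not Fuchsian, and $\cH^1(Q,V)=0$.
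\item Suppose that $G$ is linear and the conditions in \textup{(2)} hold. Then some finite index subgroup $\Gamma_0\le\Gamma$ embeds Zariski-densely in the $\Q$-points of a $\Q$-defined algebraic group $\bG$, and each commensuration virtually extends to a unique $\Q$-defined automorphism of $\bG$. This identifies $\Comm(\Gamma)$ with $\cB(\Q)$ for a $\Q$-defined algebraic group $\cB$, and the image of $\Aut(\Gamma_0)$ is commensurable with $\cB(\Z)$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite[1.2]{Stu}, all factors of $Q$ are arithmetic and not Fuchsian, and $\cH^1(Q,V)=0$ by \cite[Theorem 2]{Sta}. So part (3) recovers that theorem. It also applies to many lattices with rank one quotients, such as $M_2(\Z)\rtimes(\SL_2(\Z)\times\SL_2(\Z))$; see \S\ref{examples}.

\begin{remark}
The statement about $\Aut$ requires passage to $\Gamma_0$, and the corresponding statements of \cite{Stu} should be read with this proviso. For instance, let $\Gamma=\Z^2\rtimes\Z$, where the generator acts by a rotation of order four. This is a lattice in a simply-connected solvable group. It has $\Comm(\Gamma)=\GL_3(\Q)$, while $\Aut(\Gamma)$ is virtually abelian.
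\end{remark}

\begin{remark}
We do not evaluate $\cH^1(Q,V)$ in all cases. Only factors in $\SO(1,n)$ and $\SU(1,n)$ can contribute to it, and an arithmetic factor contributes either zero or an infinite-dimensional space (\S\ref{cohomsection}). For $\Gamma=\Z\times Q$, its vanishing says that the virtual first Betti number of $Q$ is zero. To our knowledge it is open in general for which rank one lattices this happens.
\end{remark}

The proof in \cite{Stu} uses superrigidity to split $\Gamma$ inside $G$, following Starkov \cite{Sta}, and again to control the image of the semisimple part under a commensuration. We replace the first use by a splitting of $\Gamma$ as an abstract group, which holds for every linear $G$. For nonlinear $G$ it fails only by a central twist coming from $\pi_1(S)$. Decompositions of this kind go back to Mostow \cite{Mos}; we give a full proof of the version we need. We replace the second use by conjugacy of Levi subgroups in the automorphism group of the algebraic hull of $A$. The resulting description is a virtual form of the exact sequence of Wells \cite{Wel}. For central extensions, such a form appears in work of Leininger and Margalit \cite{LM}.

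\head{Outline:} Background and two lemmas on commensurability are in \S\ref{prelim}. In \S\ref{structuresection} we put an arbitrary lattice in a normal form. We prove Theorem \ref{main} for linear $G$ in \S\ref{linearsection} and for general $G$ in \S\ref{twistsection}. Theorem \ref{criteria} and examples occupy \S\ref{criteriasection}.

\section{Notation and preliminaries}\label{prelim}

We write $\Inn_x$ for conjugation by $x$, and $X^Y$ for the fixed points of $Y$ in $X$. Lattices in connected Lie groups are finitely generated, a fact we use freely.

\subsection{Algebraic groups}
A \emph{$\Q$-group} is a linear algebraic group defined over $\Q$. We use the following facts from \cite[Ch.~2 and 4]{PR}. Over a field $k$ of characteristic zero, $k$-defined Levi subgroups exist, and they are conjugate under the $k$-points of the unipotent radical. The quotient map by a normal unipotent $k$-subgroup is surjective on $k$-points.

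A subgroup of $\bG(\Q)$ is \emph{arithmetic} if it is commensurable with $\bG(\Z)$. We call it \emph{integral} if it is virtually contained in $\bG(\Z)$, or equivalently if it preserves a lattice in every $\Q$-defined representation. Integral subgroups are discrete in $\bG(\R)$, and their images under $\Q$-morphisms are integral. The next lemma is a variant of arguments in \cite{BG}.

\begin{lemma}\label{stabilizer}
Let a $\Q$-group $\cB$ act faithfully and $\Q$-morphically by automorphisms on a $\Q$-group $\bG$. Let $\Delta\le\bG(\Q)$ be finitely generated, integral, and Zariski-dense, with stabilizer $\cB_\Delta$ in $\cB(\Q)$.
\begin{enumerate}
\item $\cB_\Delta$ is integral.
\item Suppose $\bN\le\bG$ is a normal $\Q$-subgroup in which $\Delta\cap\bN$ is arithmetic, and $\cB^0$ preserves $\bN$ and acts trivially on $\bG/\bN$. Then $\cB_\Delta$ is arithmetic.
\end{enumerate}
\end{lemma}

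\begin{proof}
Choose a finite-dimensional $\cB$-invariant subspace $E\subset\Q[\bG]$ that generates the coordinate ring. It is a faithful representation of $\cB$. The functions in $E$ that are integer-valued on $\Delta$ form a discrete subgroup, by density, and they span $E$, by integrality. This lattice is preserved by $\cB_\Delta$, which proves (1).

For (2), choose a $\Delta$-invariant lattice in a faithful representation of $\bG\rtimes\cB$. Let $G_1$ and $B_1$ be its stabilizers in $\bG(\Q)$ and $\cB^0(\Q)$. The arithmetic group $B_1$ normalizes $G_1\cap\Delta\bN=\Delta(G_1\cap\bN)$. This group contains $\Delta$ with finite index and has only finitely many subgroups of that index. So a finite index subgroup of $B_1$ normalizes $\Delta$.
\end{proof}

\subsection{Lattices in semisimple groups}\label{ssprelim}
Let $Q$ be a lattice in an adjoint semisimple group $S$ without compact factors. It is virtually torsion-free and its abelian subgroups are finitely generated. By Borel density, it has trivial centralizer in $S$ and no nontrivial solvable normal subgroup. It is virtually a product of irreducible lattices, and it virtually splits along any decomposition $S=S'\times S''$ for which its projection to $S'$ is discrete; see \cite[Ch.~V]{Rag}.

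Commensurations of $Q$ permute the irreducible factors. Indeed, the Zariski-closures of the images of the $k$ factors are nontrivial commuting normal subgroups whose product is $S$. Each meets $Q$ in a lattice, so they are the closures of the $k$ factors in some order.

We need two deeper results, both only in \S\ref{criteriasection}.

\begin{theorem}[{Margulis \cite[Ch.~VIII, Theorems A and B]{Mar}}]\label{margulis}
Let $\bS$ be a simply-connected $\Q$-simple semisimple group, and suppose $\rank_\R\bS+\sum_{p\mid N}\rank_{\Q_p}\bS\ge2$. Let $\Delta$ have finite index in $\bS(\Z[1/N])$. Then every infinite normal subgroup of $\Delta$ has finite index, and every finite-dimensional representation of $\Delta$ over $\Q$ is completely reducible.
\end{theorem}

\begin{theorem}[{Fisher--Mj--van Limbeek \cite[Theorem 1.3]{FMvL}}]\label{fmvl}
Let $Q$ be an irreducible lattice in a finite product of almost simple algebraic groups over local fields of characteristic zero. An infinite normal subgroup of $Q$ whose commensurator is dense in the product has finite index in $Q$.
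\end{theorem}

\subsection{Algebraic hulls}
Let $A$ be a poly-$\Z$ group. Its \emph{algebraic hull} is a $\Q$-group $\bH$ containing $A$ as a Zariski-dense integral subgroup, whose unipotent radical $\bU$ contains its own centralizer and has dimension equal to the Hirsch number of $A$. Hulls exist, and isomorphisms of groups extend uniquely to $\Q$-isomorphisms of hulls \cite[Ch.~IV]{Rag}.

We call $A$ \emph{neat} if $\bH$ is connected and $A/(A\cap\bU)$ is torsion-free. Finite index subgroups of a neat group are neat, with the same hull. The group $F=A\cap\bU$ is the Fitting subgroup of $A$. It is arithmetic in its Zariski-closure $\bF$, which is normal in $\bH$. Put $\bV=\bF\cap Z(\bH)$. Then $Z(A)=F\cap\bV$, so
\[
V:=Z(A)\otimes\Q=\bV(\Q).
\]
Let $\ahf$ be the group of automorphisms of $\bH$ that preserve $\bF$ and act trivially on $\bH/\bF$.

\begin{theorem}[{\cite[\S3]{BG}, \cite[1.1, 5.15, 6.1]{Stu}}]\label{solv}
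For connected $\bH$, the group $\Aut(\bH)$ is a $\Q$-group acting $\Q$-morphically on $\bH$. Extension to the hull identifies $\Comm(A)$ with $\cA(\Q)$, where $\cA\le\Aut(\bH)$ is a $\Q$-subgroup that preserves $\bF$ and contains $\ahf$ with finite index.
\end{theorem}

By Lemma \ref{stabilizer} with $\bN=\bF$, the group $\Aut(A)$ is arithmetic in $\cA$.

A simply-connected solvable Lie group $R$ has a \emph{real algebraic hull} $\bR$. This is a connected solvable $\R$-group containing $R$ Zariski-densely, whose unipotent radical $\bU$ contains its own centralizer and has the dimension of $R$. Automorphisms of $R$ extend to $\bR$, giving a continuous homomorphism $\Aut(R)\to\Aut(\bR)(\R)$. The Zariski-closure of a lattice in $R$ contains $\bU$ and is $\R$-isomorphic to the algebraic hull of the lattice. See \cite[\S2]{Bau} and \cite[\S3]{BK}.

\subsection{Twisted semidirect products}
Let a finitely generated group $Q$ act on a neat group $A$, hence on $\bH$, by $\rho:Q\to\Aut(A)$. Let $\epsilon$ be a normalized $2$-cocycle on $Q$ with values in $Z(A)^Q$. If $X\le\bH(\Q)$ is $Q$-invariant and contains the values of $\epsilon$, let $X\rtimes_\epsilon Q$ be the set $X\times Q$ with product
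\[
(x,q)(x',q')=\big(x\cdot\rho(q)(x')\cdot\epsilon(q,q'),\,qq'\big).
\]

\begin{lemma}\label{denominators}
Let $\Gamma=A\rtimes_\epsilon Q$, regarded as a subgroup of $\bH(\Q)\rtimes_\epsilon Q$.
\begin{enumerate}
\item Every element of $\bF(\Q)$ commensurates $\Gamma$.
\item Let $P\le\bF(\Q)\rtimes_\epsilon Q$ be finitely generated, with image of finite index in $Q$. If $P$ normalizes a subgroup $A_1\le\bH(\Q)$ commensurable with $A$, then $A_1P$ is commensurable with $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_n$ be generated by the $n$th roots in $\bF(\Q)$ of the elements of $F$. It contains $F$ with finite index \cite[Ch.~6]{Seg}, and it is normalized by $A$ and $Q$. Every finite subset of $\bF(\Q)$ lies in some $F_n$. The group $\Gamma_n=(AF_n)\rtimes_\epsilon Q$ contains $\Gamma$ with finite index, which gives (1). For (2), choose $n$ so that the generators of $P$ lie in $\Gamma_n$. Then $(A_1\cap AF_n)P$ is a subgroup of finite index in both $A_1P$ and $\Gamma_n$.
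\end{proof}

\section{A normal form for lattices}\label{structuresection}

Let $S=\Sa\times\Si$ be as in the introduction. For $Q\le S$, let $\tilde Q$ denote its full preimage in the universal cover $\tilde S$. This is a central extension of $Q$ by $\pi_1(S)$.

\begin{definition}
A triple $(A,Q,\rho)$ is \emph{admissible} if:
\begin{enumerate}
\item $A$ is neat, with hull $\bH$;
\item $Q=\Qa\times\Qi$ is a product of torsion-free irreducible lattices, with $\Qa$ a lattice in $\Sa$ and $\Qi$ a lattice in $\Si$;
\item $\rho:Q\to\Aut(A)$ has kernel $\Qi$, and its image is a Zariski-dense arithmetic subgroup of a connected semisimple $\Q$-group $\bM\le\ahf$.
\end{enumerate}
\end{definition}

For such a triple, $V$ is a completely reducible $Q$-module, and every finite index subgroup of $Q$ has fixed space $V^Q=V^{\bM}$.

\begin{theorem}\label{structure}
Let $\Gamma$ be a lattice in a connected Lie group $G$. There are an admissible triple $(A,Q,\rho)$, a finite abelian group $T$, and a homomorphism $\delta=(\delta_A,\delta_T):\pi_1(S)\to Z(A)^Q\times T$ such that
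\[
\Gamma\doteq\Gamma_\delta:=\big((A\times T)\rtimes\tilde Q\big)\big/\{(\delta(c)^{-1},c):c\in\pi_1(S)\},
\]
compatibly with the projections to $S$. Here $\tilde Q$ acts on $A$ through $\rho$, and trivially on $T$. If $G$ is linear, then $T$ and $\delta$ may be taken trivial, so that $\Gamma\doteq A\rtimes Q$.
\end{theorem}

\subsection{Splitting over a Levi subgroup}

\begin{proposition}\label{splitting}
Let $R$ be a simply-connected solvable Lie group and $L$ a connected semisimple Lie group acting on it. Let $\Gamma\le R\rtimes L$ be a lattice with Zariski-dense image in the adjoint group of $L$. Then there are a neat group $B$ with hull $\bH$, a connected semisimple $\Q$-group $\bM\le\ahf$, a continuous surjection $\rho:L\to\bM(\R)^0$, and a lattice $\Lambda\le L$ such that:
\begin{enumerate}
\item a simple factor of $L$ lies in $\ker\rho$ if and only if it centralizes $R$;
\item $\rho(\Lambda)$ is a Zariski-dense arithmetic subgroup of $\bM$ preserving $B$;
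\item $\Gamma\doteq B\rtimes_\rho\Lambda$, compatibly with the projections to $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Auslander's theorem \cite[8.24]{Rag}, the closure of the image $\Lambda$ of $\Gamma$ in $L$ has solvable identity component. By density its Lie algebra is an ideal, hence zero. So $\Lambda$ is a lattice in $L$, and $\Gamma\cap R$ is a cocompact lattice in $R$; see \cite[\S2.2]{Gen}.

Let $\bR$ be the real hull of $R$, with unipotent radical $\bU$. The connected group $L$ acts on $\bR$, and trivially on the torus $\bT=\bR/\bU$. So there is a homomorphism
\[
\chi:R\rtimes L\to\bT(\R),\qquad \chi(rl)=r\bU .
\]
Let $\bH\supset\bU$ be the identity component of the Zariski-closure of $\Gamma\cap R$. It is normalized by $\bR$ and $L$. Give it the $\Q$-structure of the hull of $B_0=\Gamma\cap R\cap\bH$. Since $\Gamma$ normalizes $B_0$, conjugation gives a map $c:\Gamma\to\Aut(\bH)(\Q)$. Its image is integral by Lemma \ref{stabilizer}.

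\head{Step 1: (The group $\chi(\Gamma)$ is discrete).} Let $\mathfrak a$ be the abelianization of the Lie algebra of $\bU$. The group $R\rtimes L$ acts on $\mathfrak a$ through $\bT\times L$. The action of $\bT$ is faithful, since a semisimple automorphism of $\bU$ that is trivial on $\mathfrak a$ is trivial. Let $\bM_1$ and $\mathbf E$ be the Zariski-closures in $\GL(\mathfrak a)$ of the images of $L$ and $\Gamma$. Then $\mathbf E\le\bT\bM_1$ is a $\Q$-group, and $[\mathbf E,\mathbf E]=\bM_1$ by the density of $\Lambda$. The image of $\Gamma$ in
\[
\mathbf E/\bM_1\le\bT/(\bT\cap\bM_1)
\]
is integral, hence discrete. It is the image of $\chi(\Gamma)$, and $\bT\cap\bM_1$ is finite. So $\chi(\Gamma)$ is discrete.

\head{Step 2: (Removing the torus).} Write $R=B_0\Omega$ with $\Omega$ compact. Then $\chi(\Gamma)\subset\chi(R)=\chi(B_0)\chi(\Omega)$, so $\chi(B_0)$ has finite index in $\chi(\Gamma)$. Replace $\Gamma$ by the preimage in $\Gamma$ of a torsion-free finite index subgroup of $\chi(B_0)$. Now $B=\Gamma\cap R$ is a neat subgroup of $B_0$ with hull $\bH$, and
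\[
\Gamma=B\Gamma_u,\qquad\text{where }\Gamma_u=\Gamma\cap\ker\chi\le(R\cap\bU)\rtimes L.
\]
As $B$ is cocompact in $R$ and $\chi(B)$ is discrete, $F=B\cap\bU$ is cocompact in $R\cap\bU$. Thus $R\cap\bU$ has bounded, hence trivial, image in $(\bU/\bF)(\R)$. It follows that $\bF$ is the Zariski-closure of $R\cap\bU$. Since $L$ acts trivially on $R/(R\cap\bU)$, it preserves $\bF$ and acts trivially on $\bR/\bF$.

We obtain $\rho:L\to\ahf(\R)$. The Zariski-closure $\bM$ of its image is connected and semisimple, and $\rho(L)=\bM(\R)^0$. By complete reducibility, a simple factor of $L$ acts trivially on $\bR$, or on $\bH$, exactly when it acts trivially on $\bU$. This proves (1).

\head{Step 3: (A rational Levi subgroup).} The group $\Gamma_u$ meets $R$ in $F$ and maps onto $\Lambda$. So it is finitely generated, and $c(\Gamma_u)$ is Zariski-dense in $\bJ=\Inn(\bF)\rtimes\bM$. Hence $\bJ$ is a $\Q$-group. After conjugating $L$ by an element of $\bF(\R)$ inside $\bR(\R)\rtimes L$, we may assume that its Levi subgroup $\bM$ is defined over $\Q$.

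Write $\gamma\in\Gamma_u$ as $xl$ with $x\in\bF(\R)$ and $l\in\Lambda$. The two components $\Inn_x$ and $\rho(l)$ of $c(\gamma)\in\bJ(\Q)$ are rational. Since $\Inn(\bF)=\bF/\bV$, we get
\begin{equation}\label{almostrational}
x\in\bF(\Q)\bV(\R).
\end{equation}
Moreover $\rho(\Lambda)$ is integral, being the image of $c(\Gamma_u)$ under $\bJ\to\bM$. It is Zariski-dense and has finite covolume in $\bM(\R)^0$, so it is arithmetic. As $\Aut(B)$ is arithmetic in $\cA$, we may pass to a finite index subgroup of $\Lambda$, and to its preimage in $\Gamma$, so that $\rho(\Lambda)$ preserves $B$. This proves (2).

\head{Step 4: (Discarding the irrational part).} Choose a $\Q$-linear complement $C$ to $\Q$ in $\R$. Since $\bV(\R)=V\otimes\R$ is central in $\bH$, there is a $\Lambda$-invariant decomposition
\[
\bH(\Q)\bV(\R)=\bH(\Q)\times(V\otimes C).
\]
By \eqref{almostrational}, $\Gamma$ lies in $\bH(\Q)\bV(\R)\rtimes\Lambda$. Dividing by $V\otimes C$ gives a homomorphism $\Gamma\to\bH(\Q)\rtimes\Lambda$. It induces the identity on $B$ and on $\Gamma/B=\Lambda$, so it is injective. It carries $\Gamma_u$ into $\bF(\Q)\rtimes\Lambda$. By Lemma \ref{denominators}(2), its image is commensurable with $B\rtimes\Lambda$.
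\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{structure}] Let $R$ be the radical of $G$.

\head{Step 1: (Compact factors).} The adjoint group of $G/R$ is $S\times K$ with $K$ compact. Let $K'$ be the closure of the image of $\Gamma$ in $K$. The preimage $G'\le G$ of $S\times K'$ contains $\Gamma$ as a lattice. It has finitely many components, because $G/G'=K/K'$ has finite fundamental group. If $K'\ne K$, replace $G$ by $(G')^0$ and $\Gamma$ by $\Gamma\cap(G')^0$. This lowers the dimension, keeps $G$ linear if it was, and changes neither $S$ nor $\Si$.

We may thus assume that $\Gamma$ projects densely to $K$. Its projection to $S$ is Zariski-dense by Borel density. Since $S$ and $K$ have no common simple quotient, its image in $S\times K$ is Zariski-dense.

Let $L$ be a Levi subgroup of $G$ if $G$ is linear, and the universal cover of a Levi subgroup otherwise. The map $\tilde R\rtimes L\to G$ is a covering with central kernel $\Pi$. Apply Proposition \ref{splitting} to the preimage of $\Gamma$, obtaining $B$, $\bH$, $\bM$, $\rho$, and $\Lambda$. We shrink $\Lambda$ freely in what follows.

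\head{Step 2: (The semisimple part).} The image $Q$ of $\Lambda$ in $S$ is a lattice \cite[Ch.~V]{Rag}. We may assume that $Q$ and $\rho(\Lambda)$ are torsion-free. By Proposition \ref{splitting}(1), $\rho$ identifies $\Sa$ with the quotient of $\bM(\R)^0$ by its maximal compact normal subgroup. The discrete torsion-free group $\rho(\Lambda)$ embeds discretely in this quotient. Hence the projection of $Q$ to $\Sa$ is discrete, and $\rho|_\Lambda$ factors through an injection on this projection. We may therefore assume that $(B,Q,\rho)$ is admissible.

If $G$ is linear, then $L$ is linear and $L\to S$ has compact kernel. We may take $\Lambda$ torsion-free, and then $\Lambda\cong Q$. Otherwise $L=\tilde S\times\tilde K$ with $\tilde K$ compact. We may assume that the projection of $\Lambda$ to $\tilde K$ is torsion-free. Then $\Lambda\cap\tilde K=1$, and $\Lambda$ embeds with finite index in $\tilde Q$.

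An element of $B\rtimes\tilde Q$ that centralizes a finite index subgroup has trivial image in $Q$. By Zariski-density it lies in $Z(B)^Q\times\pi_1(S)$. Similarly, such an element of $B\rtimes Q$ lies in $Z(B)^Q$. Applying this to a finite index subgroup of $\Pi$, we find
\[
\Gamma\doteq(B\rtimes\tilde Q)/\Pi'\qquad\text{for some }\Pi'\le Z(B)^Q\times\pi_1(S),
\]
where $\Pi'$ contains $\pi_1(S)$ if $G$ is linear.

\head{Step 3: (The polycyclic part).} Put $B^+=(B\times\pi_1(S))/\Pi'$. Let $\mathbf P$ be the vector group with $\mathbf P(\Q)=\pi_1(S)\otimes\Q$. Let $\mathbf Y\le\bV\times\mathbf P$ be the span of the image of $\Pi'$, and put $\bH'=(\bH\times\mathbf P)/\mathbf Y$. The natural map $B^+\to\bH'(\Q)$ has finite kernel. Its image $A$ is integral and Zariski-dense, and its Hirsch number is the dimension of the unipotent radical $\bU'$ of $\bH'$.

A maximal torus of $\bH$ and the group $\bM$ are both reductive and fix $\mathbf Y$ pointwise. So the first acts faithfully on $\bU'$ and the second acts faithfully on $\bH'$. Also $A/(A\cap\bU')=B/F$. Thus $A$ is neat with hull $\bH'$, and $(A,Q,\rho)$ is admissible.

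Choose a torsion-free characteristic subgroup $N$ of finite index in $B^+$. Let $B_1\le B^+$ be generated by $N$ and the image of $\pi_1(S)$, and put $T=B_1/N$. This is a finite abelian group with trivial $Q$-action. The map $B_1\to A\times T$ is $Q$-equivariant and injective, with image of finite index. Let $\delta$ be its composite with $\pi_1(S)\to B_1$. Then the finite index subgroup of $(B\rtimes\tilde Q)/\Pi'$ generated by $N$ and $\tilde Q$ embeds with finite index in $\Gamma_\delta$. If $\pi_1(S)\le\Pi'$, then $T$ and $\delta$ are trivial.
\end{proof}

Step 2 also shows that the active factors of $Q$ are arithmetic. They correspond to the $\Q$-simple factors of the simply-connected cover of $\bM$.

\section{Commensurations of lattices in linear groups}\label{linearsection}

\subsection{Example: $\Z^2\rtimes\SL_2(\Z)$}
Here $\GL_2(\Q)$ acts by commensurations. So does each cocycle $z:Q'\to\Z^2$ on a finite index subgroup of $Q=\SL_2(\Z)$, through $(v,q)\mapsto(v+z(q),q)$. The virtually free group $Q$ has many further commensurations, but they are incompatible with its action on $\Z^2$ and do not lift. Theorem \ref{split} below gives
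\[
\Comm(\Z^2\rtimes\SL_2(\Z))\cong\cZ^1(Q,\Q^2)\rtimes\GL_2(\Q).
\]

\subsection{Commensurations of twisted products}
Fix an admissible triple $(A,Q,\rho)$. For use in \S\ref{twistsection}, we allow a normalized cocycle $\epsilon$ with values in $Z(A)^Q$, and put $\Gamma=A\rtimes_\epsilon Q$. If $\Gamma_1\le\Gamma$ has finite index, then $A\cap\Gamma_1$ is its largest solvable normal subgroup. So there is a homomorphism
\[
r:\Comm(\Gamma)\to\cA(\Q)\times\Comm(Q).
\]
Let $\cN$ be the normalizer of $\bM$ in $\cA$. Call $(\alpha,\beta)\in\cN(\Q)\times\Comm(Q)$ \emph{compatible} if $\alpha\rho(q)\alpha^{-1}=\rho(\beta q)$ for all $q$ in some finite index subgroup of $Q$.

\begin{lemma}\label{compatible}
Restricting $\beta$ to $\Qi$ identifies the group of compatible pairs with $\cN(\Q)\times\Comm(\Qi)$.
\end{lemma}

\begin{proof}
In a compatible pair, $\beta$ preserves $\ker\rho=\Qi$, and hence its centralizer $\Qa$. On $\Qa$ it is determined by $\alpha$, since $\rho$ is injective there. Conversely, each $\alpha\in\cN(\Q)$ induces a $\Q$-automorphism of $\bM$, and so commensurates the arithmetic group $\rho(\Qa)$. The commensuration of $\Qi$ may be chosen freely.
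\end{proof}

Let $(\alpha,\beta)$ be compatible on a finite index subgroup $Q'$. Suppose $z:Q'\to V$ satisfies
\begin{equation}\label{cochain}
\alpha\,\epsilon(q,q')+z(qq')=z(q)+\rho(\beta q)z(q')+\epsilon(\beta q,\beta q'),
\end{equation}
where $V$ is written additively. This equation says exactly that
\[
\Phi_{\alpha,\beta,z}(h,q)=(\alpha(h)z(q),\beta q)
\]
is an isomorphism $\bH(\Q)\rtimes_\epsilon Q'\to\bH(\Q)\rtimes_\epsilon\beta(Q')$.

\begin{proposition}\label{list}
\leavevmode
\begin{enumerate}
\item Each $\Phi_{\alpha,\beta,z}$ induces a commensuration of $\Gamma$.
\item Every commensuration of $\Gamma$ has the form $\Inn_f\circ\,\Phi_{\alpha,\beta,z}$ with $f\in\bF(\Q)$.
\item The map $z\mapsto\Phi_{1,1,z}$ is an isomorphism $\cZ^1(Q,V)\to\ker r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Sigma=Z(A)\rtimes_\epsilon Q$. The image of $A\rtimes_\epsilon Q'$ under $\Phi_{\alpha,\beta,z}$ is $\alpha(A)P$, where $P$ is the image of $Z(A)\rtimes_\epsilon Q'$. The group $P$ is a finitely generated subgroup of $V\rtimes_\epsilon Q$ normalizing $\alpha(A)$. So (1) follows from Lemma \ref{denominators}(2).

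For (2), let $\phi:\Gamma_1\to\Gamma_2$ be a partial automorphism with $r(\phi)=(\alpha,\beta)$. Let $c(a,q)=\Inn_a\circ\rho(q)$ be the conjugation action on $\bH$. Since $\alpha$ extends $\phi|_{A\cap\Gamma_1}$, density gives
\begin{equation}\label{conj}
c(\phi(\gamma))=\alpha\,c(\gamma)\,\alpha^{-1}\qquad(\gamma\in\Gamma_1).
\end{equation}
Both $c(\Gamma_1)$ and $c(\Gamma_2)$ have Zariski-closure $\Inn(\bH)\bM$, so $\alpha$ normalizes this group. Because $\bM$ acts trivially on $\bH/\bF$, the subgroup $\bJ=\Inn(\bF)\bM$ is normal in $\Inn(\bH)\bM$ with solvable quotient. Hence $\alpha\bM\alpha^{-1}$ lies in $\bJ$, and is a $\Q$-defined Levi subgroup of it. It is therefore conjugate to $\bM$ by $\Inn_f$ for some $f\in\bF(\Q)$. By Lemma \ref{denominators}(1), we may compose $\phi$ with $\Inn_f$ and shrink $\Gamma_1$, and so assume $\alpha\in\cN(\Q)$.

Let $\sigma\in\Sigma\cap\Gamma_1$ and write $\phi(\sigma)=(a,q)$. By \eqref{conj} we have $c(\phi(\sigma))\in\bM$. So $\Inn_a$ lies in $\bM\cap\Inn(\bH)$, a solvable normal subgroup of $\bM$, which is finite. Thus a power of $a$ lies in $Z(\bH)\le\bU$. Neatness gives $a\in\bU$. Now $\Inn_a$ is unipotent of finite order, so $a\in Z(A)$.

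We have shown that $\phi(\Sigma\cap\Gamma_1)\subset\Sigma$. Let $Q'$ be the image of $\Sigma\cap\Gamma_1$ in $Q$. By \eqref{conj}, the pair $(\alpha,\beta)$ is compatible on $Q'$. The maps $\alpha|_V$ and $\phi|_{\Sigma\cap\Gamma_1}$ agree where both are defined, and they respect the conjugation action on $V$. So they combine to a homomorphism
\[
V\rtimes_\epsilon Q'\to V\rtimes_\epsilon Q,\qquad(v,q)\mapsto(\alpha v+z(q),\beta q),
\]
for some $z$, which necessarily satisfies \eqref{cochain}. Then $\phi=\Phi_{\alpha,\beta,z}$ on the finite index subgroup $(A\cap\Gamma_1)(\Sigma\cap\Gamma_1)$. This proves (2).

If $r(\phi)=1$, we may take $f=1$ above, and \eqref{cochain} becomes the cocycle identity. The commensuration $\Phi_{1,1,z}$ is trivial exactly when $z$ vanishes on a finite index subgroup. This proves (3).
\end{proof}

\subsection{The split case}\label{splitsection}
Now let $\epsilon=0$, so that $\Gamma=(A\rtimes\Qa)\times\Qi$. The first factor is Zariski-dense in the connected $\Q$-group $\bH\rtimes\bM$. On this group $\bF$ acts by conjugation, and $\alpha\in\cN$ acts by $(h,m)\mapsto(\alpha h,\alpha m\alpha^{-1})$. The resulting action of $\bF\rtimes\cN$ has kernel $\{(f,\Inn_f^{-1}):f\in\bF^{\bM}\}$. Define $\cD$ to be the quotient of $\bF\rtimes\cN$ by this kernel. The kernel is unipotent, so $\cD(\Q)$ is the image of $\bF(\Q)\rtimes\cN(\Q)$.

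\begin{theorem}\label{split}
The groups $\cZ^1(Q,V)$ and $\cD(\Q)\times\Comm(\Qi)$ embed in $\Comm(A\rtimes Q)$. The first is normal, their product is the whole group, and their intersection is $B^1(Q,V)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{denominators} and \ref{compatible} and Proposition \ref{list}(1), the maps $\Inn_f\circ\,\Phi_{\alpha,\beta,0}$ define a homomorphism $\cD(\Q)\times\Comm(\Qi)\to\Comm(\Gamma)$. It is injective by Zariski-density. The normal subgroup $\cZ^1(Q,V)=\ker r$ is centralized by $\Inn_f$, and $\Phi_{\alpha,\beta,0}$ acts on it by $z\mapsto\alpha\circ z\circ\beta^{-1}$. Since $\Phi_{\alpha,\beta,z}=\Phi_{1,1,z\circ\beta^{-1}}\circ\Phi_{\alpha,\beta,0}$, Proposition \ref{list}(2) shows that the product is $\Comm(\Gamma)$.

An element of the intersection is trivial on $\Qi$, so it comes from some $d\in\cD(\Q)$. By density, $m\mapsto d(m)m^{-1}$ is an algebraic cocycle $\bM\to\bV$. It is a coboundary because $\bM$ is reductive. Conversely, coboundaries act as conjugations by elements of $V\le\bF(\Q)$.
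\end{proof}

Together with Theorem \ref{structure}, this proves Theorem \ref{main} for linear $G$.

\section{Commensurations of general lattices}\label{twistsection}

It remains to treat the groups $\Gamma_\delta$ of Theorem \ref{structure}. We will see that the twist $\delta$ cuts $\cD$ down to the pointwise stabilizer of a subspace of $V^Q$.

\begin{lemma}\label{lift}
There are a finite index subgroup $\Comm^0(Q)\le\Comm(Q)$ and a homomorphism $\beta\mapsto\tilde\beta$ from it to $\Comm(\tilde Q)$ with the following property. Each $\tilde\beta$ is represented by an isomorphism between full preimages of finite index subgroups of $Q$ that covers $\beta$ and is the identity on $\pi_1(S)$.
\end{lemma}

\begin{proof}
Commensurations permute the factors, so we may assume $Q$ irreducible. If $Q$ is not Fuchsian, strong rigidity embeds $\Comm(Q)$ in $\Aut(S)$. The inner automorphisms have finite index there, and they act on $\tilde S$ fixing its center. If $Q$ is free, fix a splitting $\tilde Q\cong\Z\times Q$ and let $\tilde\beta=\mathrm{id}\times\beta$.

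Finally let $Q$ be a closed surface group. Then $\Comm(Q)$ acts on the boundary circle, and each $\beta$ is conjugation by its boundary homeomorphism. Take those $\beta$ that preserve orientation. They act by conjugation on the group of lifts to $\R$ of orientation-preserving circle homeomorphisms. That group contains $\tilde S$, and has center $\pi_1(S)$.
\end{proof}

Let $\kappa$ be a normalized cocycle for $\tilde Q\to Q$, and put $\epsilon=\delta_A\circ\kappa$. Then $\Gamma_\delta/T=A\rtimes_\epsilon Q$. Moreover, $\Gamma_\delta$ is the fiber product over $Q$ of this group with the central extension defined by $\delta_T\circ\kappa$. Write the rational class of $\epsilon$ as
\[
e=\sum_j e_j\otimes w_j\in H^2(Q,\Q)\otimes V^Q,
\]
with the $e_j$ linearly independent and the $w_j$ linearly independent. Let $W$ be the span of the $w_j$. By transfer, the $e_j$ remain independent on every finite index subgroup of $Q$. The group $\cD$ of \S\ref{splitsection} acts on $\bV$; let $\cD_W$ be the subgroup fixing $W$ pointwise. It contains the images of $\bF$ and $\bM$.

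\begin{theorem}\label{twisted}
$\Comm(\Gamma_\delta)$ is abstractly commensurable with the subgroup
\[
\cG_W=\cZ^1(Q,V)\cdot\big(\cD_W(\Q)\times\Comm(\Qi)\big)\le\Comm(A\rtimes Q).
\]
\end{theorem}

\begin{proof}
\leavevmode

\head{Step 1: (Normalizing $\delta$).} Choose a projection $p:V^Q\to W$. Enlarge $A$ by the finitely generated central group $p\delta_A(\pi_1(S))$. This is a finite index extension, and it preserves admissibility. The cocycles $\epsilon$ and $p\epsilon$ have the same class $e$. So some map $(h,q)\mapsto(hz(q),q)$, with $z$ valued in $V^Q$, is an isomorphism
\[
\bH(\Q)\rtimes_\epsilon Q\to\bH(\Q)\rtimes_{p\epsilon}Q.
\]
By Lemma \ref{denominators}(2), it gives $A\rtimes_\epsilon Q\doteq A\rtimes_{p\epsilon}Q$ over the identity of $Q$. The same then holds for the fiber products. We may therefore assume that $\delta_A$ takes values in $W$.

\head{Step 2: (Dividing by $T$).} If $\Gamma_1\le\Gamma_\delta$ has finite index, then $\Gamma_1\cap T$ is the torsion subgroup of its largest solvable normal subgroup. So there is a homomorphism
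\begin{equation}\label{modT}
\Comm(\Gamma_\delta)\to\Comm(A\rtimes_\epsilon Q).
\end{equation}
An element of its kernel has the form $\gamma\mapsto\gamma t(\gamma)$, where $t$ is a homomorphism to the finite central group $T$. Such a map is the identity on $\ker t$. Hence \eqref{modT} is injective.

\head{Step 3: (Transporting commensurations).} Let $\cC\le\cG_W$ be the finite index subgroup of those $\phi$ that induce an element $\beta\in\Comm^0(Q)$. We have
\[
(A\times T)\rtimes\tilde Q=\big((A\rtimes Q)\times_Q\tilde Q\big)\times T,
\]
and $(\phi,\tilde\beta,\mathrm{id}_T)$ is a partial automorphism of this group. Since $\phi$ fixes $W$, this map fixes every element $(\delta(c)^{-1},c)$ in its domain, and so does its inverse. It therefore descends to $\Gamma_\delta$. We obtain a homomorphism $\iota:\cC\to\Comm(\Gamma_\delta)$.

The commensurations of $A$ and $Q$ induced by $\iota(\phi)$ are those induced by $\phi$. Also $\iota(\Phi_{1,1,z})$ maps to $\Phi_{1,1,z}$ under \eqref{modT}. By Proposition \ref{list}(3), $\iota$ is injective, and its image contains every commensuration that is trivial on both $A$ and $Q$.

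\head{Step 4: (The image has finite index).} It suffices to show that the image of $\iota$ contains each $\psi\in\Comm(\Gamma_\delta)$ that induces an element $\beta\in\Comm^0(Q)$. Modulo $T$, write $\psi=\Inn_f\circ\,\Phi_{\alpha,\beta,z}$ as in Proposition \ref{list}. Projecting \eqref{cochain} to the summand $V^Q$ of $V$ gives $\alpha_*e=\beta^*e$ on a finite index subgroup. The lift $\tilde\beta$ shows that $\beta^*e=e$ there. Hence $\alpha w_j=w_j$ for all $j$.

So $\phi=\Inn_f\circ\,\Phi_{\alpha,\beta,0}$, formed for the group $A\rtimes Q$, lies in $\cC$. Now $\iota(\phi)^{-1}\psi$ is trivial on $A$ and on $Q$, so it is in the image of $\iota$ by Step 3.
\end{proof}

This completes the proof of Theorem \ref{main}, with $\cD_W$ in the role of $\cD$. For example, if $\Gamma\le\widetilde{\SL}_2(\R)$ is a cocompact lattice, then $W=V=\Q$, and $\Comm(\Gamma)\doteq\cH^1(Q,\Q)\rtimes\Comm(Q)$.

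\section{Linear and algebraic commensurators}\label{criteriasection}

Throughout this section, $\cG$ and $\cD$ are as in Theorem \ref{main}.

\subsection{Virtual first cohomology}\label{cohomsection}
Let $V_i\subset V$ be the subspace fixed by all $Q_j$ with $j\ne i$. Over $\C$, the module $V$ is a sum of tensor products of irreducible representations of the $Q_i$, and these remain irreducible on finite index subgroups. The K\"unneth formula therefore gives
\begin{equation}\label{kunneth}
\cH^1(Q,V)=\bigoplus_i\cH^1(Q_i,V_i).
\end{equation}
If $Q_i$ is inert, then $V_i=V^Q$.

For cocompact lattices and trivial coefficients, the next lemma is contained in the theorem of Venkataramana \cite{Ven}.

\begin{lemma}\label{dichotomy}
Let $Q$ be an arithmetic subgroup of a simply-connected $\Q$-simple semisimple group $\bS$ with $\bS(\R)$ noncompact. Let $E$ be the space of $\Q$-points of a $\Q$-defined representation of $\bS$. Then $\cH^1(Q,E)$ is zero or infinite-dimensional.
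\end{lemma}

\begin{proof}
Suppose it is finite-dimensional. Choose a prime $p$ at which $\bS$ is isotropic, and put $\Delta=\bS(\Z[1/p])$. We may assume that $Q\le\Delta$ is torsion-free. The group $\Delta$ commensurates $Q$, and acts on the finite-dimensional space $\cZ^1(Q,E)$ by $(gz)(q)=g\,z(g^{-1}qg)$. If $g$ is in the domain of $z$, then
\begin{equation}\label{inner}
(gz-z)(q)=q\,z(g)-z(g).
\end{equation}
By complete reducibility of $E$, there are two cases.

First let $E^Q=0$. By Theorem \ref{margulis}, $B^1(Q,E)$ has a $\Delta$-invariant complement in $\cZ^1(Q,E)$. For $z$ in this complement, the coboundary \eqref{inner} must vanish. So $z(g)\in E^Q=0$ for all $g$ in the domain of $z$, and the complement is zero.

Now let $E=\Q$. By \eqref{inner}, a finite index subgroup of $Q$ acts trivially on $\cZ^1(Q,\Q)$. By Theorem \ref{margulis}, so does a finite index subgroup $\Delta'\le\Delta$. Thus for each homomorphism $z:Q'\to\Q$, the infinite normal subgroup $\ker z\le Q'$ is commensurated by $\Delta'$. By strong approximation, $\Delta'$ is dense in the connected group $\bS(\R)$. Apply Theorem \ref{fmvl} in the product of the noncompact factors of $\bS(\R)$. It shows that $\ker z$ has finite index, so $z=0$.
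\end{proof}

\subsection{Two obstructions}

\begin{lemma}\label{nonlinear}
If $\cG$ is linear, then $\cH^1(Q,V)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Write $\cZ=\cZ^1(Q,V)$ and $\cH=\cH^1(Q,V)$. The group $Q$ maps to $\cG$ by conjugation, and this induces the usual action on $\cZ$. Say that a $\Q[Q]$-module is \emph{small} if it has only finitely many isomorphism classes of simple subquotients. Quotients and extensions of small modules are small. We claim that $\cZ$ is small.

Let $\cG\le\GL_n(\C)$. Since $\cZ$ is abelian and divisible, its Zariski-closure is the product of a torus and a vector group $U$, both normalized by $Q$. A finite index subgroup of $Q$ centralizes the torus. So the kernel of the projection $\cZ\to U$ is a small module.

Let $X$ be the image of this projection. Choose a composition series $(U_j)$ of the $\C[Q]$-module $U$, and consider
\[
X_j=(X\cap U_j)/(X\cap U_{j-1})\subset U_j/U_{j-1}.
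\]
The module $\cZ$ is a union of finite-dimensional $\Q[Q]$-submodules. So if $X_j\ne0$, it contains a nonzero finite-dimensional submodule $E$. The complex span of $E$ is $U_j/U_{j-1}$. Hence the annihilator of $E$, an ideal of finite codimension in $\Q[Q]$, annihilates $X_j$. Each $X_j$ is therefore small, and the claim follows.

The quotient $\cH$ is then small. By \eqref{inner}, it is a sum of simple modules on which $Q$ acts through finite quotients. As only finitely many types occur, some finite index subgroup $Q'$ acts trivially on $\cH$. By transfer, $\cH=\cH^{Q'}=H^1(Q',V)$, which is finite-dimensional.
\end{proof}

\begin{lemma}\label{noquotient}
Let $\cB$ be a connected $\Q$-group and $\Delta\le\cB(\Q)$ a finite index subgroup. Let $Q$ be a torsion-free lattice in an adjoint semisimple Lie group. Then every homomorphism $\pi:\Delta\to Q$ has abelian image.
\end{lemma}

\begin{proof}
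Let $\bU$ be the unipotent radical of $\cB$. Each element of $\bU(\Q)$ lies in a divisible abelian subgroup, and abelian subgroups of $Q$ are finitely generated. So $\bU(\Q)\le\ker\pi$. Let $\bL$ be the simply-connected cover of the derived group of a $\Q$-defined Levi subgroup. Every commutator in $\cB(\Q)$ lies in the product of $\bU(\Q)$ and the image of $\bL(\Q)$. Since $Q$ is torsion-free, it suffices to prove that, for each $\Q$-simple factor $\bL_1$ of $\bL$, the preimage $\Delta_1\le\bL_1(\Q)$ of $\Delta$ maps trivially to $Q$.

The $\Q$-points of a maximal $\Q$-torus of $\bL_1$ form an abelian group of infinite rank. So the kernel of $\Delta_1\to Q$ contains an element of infinite order. By Theorem \ref{margulis}, the group $\Delta_1\cap\bL_1(\Z[1/N])$ has finite, hence trivial, image for all sufficiently divisible $N$. These groups exhaust $\Delta_1$.
\end{proof}

\subsection{The criteria}

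\begin{proof}[Proof of Theorem \ref{criteria}]
The properties in (1) and (2) are invariant under abstract commensurability, so we may replace $\Comm(\Gamma)$ by $\cG$.

(1) Suppose $\cG$ is linear. It contains $\Comm(Q_i)$ for each inert factor $Q_i$, so no such factor is Fuchsian \cite[7.6]{Stu}. The space $\cH^1(Q,V)$ is finite-dimensional by Lemma \ref{nonlinear}.

Conversely, assume both conditions. Write $V=V^Q\oplus V'$ with $V'$ the sum of the nontrivial simple submodules. Only active factors contribute to \eqref{kunneth} for $V'$, and these are arithmetic. So $\cH^1(Q,V')=0$ by Lemma \ref{dichotomy}. Hence $\cZ^1(Q,V)=B^1(Q,V)\oplus\cH^1(Q,V^Q)$, and
\[
\cG=\cH^1(Q,V^Q)\rtimes\big(\cD(\Q)\times\Comm(\Qi)\big).
\]
The group $\Comm(\Qi)$ is linear by strong rigidity. Thus $\cG$ embeds in the product of a linear group with the affine group of the finite-dimensional space $\cH^1(Q,V^Q)$.

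(2) Suppose $\cG\doteq\cB(\Q)$. Then the conditions in (1) hold. If an inert factor $Q_i$ were not arithmetic, it would have finite index in $\Comm(Q_i)$. Then some finite index subgroup of $\cG$ would map onto $Q_i$, contradicting Lemma \ref{noquotient}. So all factors are arithmetic, and $\cH^1(Q,V)=0$ by \eqref{kunneth} and Lemma \ref{dichotomy}.

Conversely, assume the conditions in (2). After shrinking, $\Qi$ is a Zariski-dense arithmetic subgroup of a simply-connected semisimple $\Q$-group $\bS$, and $\Comm(\Qi)=\Aut(\bS)(\Q)$ by \cite[7.3]{Stu}. Since $\cZ^1(Q,V)=B^1(Q,V)$, we have $\cG=\cB(\Q)$ for $\cB=\cD\times\Aut(\bS)$.

(3) Now $\Comm(\Gamma)=\cG=\cB(\Q)$, and $\cB$ acts faithfully on the connected group $\bG=(\bH\rtimes\bM)\times\bS$. Let $\Gamma_0$ be a common finite index subgroup of $\Gamma$ and $A\rtimes Q$. It is integral and Zariski-dense in $\bG$. The statement about extension follows from Theorem \ref{split}, with uniqueness given by density.

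Let $Z$ be the finite torsion subgroup of $Z(\bG)(\Q)$. If $\phi\in\Aut(\Gamma_0)$ virtually extends to $\Phi$, then $\Phi(\gamma)\phi(\gamma)^{-1}$ centralizes a finite index subgroup of $\Gamma_0$, and so is central in $\bG$. As a function of $\gamma$ it is a homomorphism with finite image, so it takes values in $Z$. The image of $\Aut(\Gamma_0)$ therefore lies between the stabilizers in $\cB(\Q)$ of $\Gamma_0$ and of $\Gamma_0Z$. Both are arithmetic, by Lemma \ref{stabilizer} with $\bN=(\bF\rtimes\bM)\times\bS$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}
If $Q_i$ is Fuchsian and $Q'\le Q_i$ has finite index, then the Euler characteristic gives $\dim H^1(Q',V_i)\ge-\chi(Q')\dim V_i$. So $\cH^1(Q_i,V_i)$ is infinite-dimensional unless $V_i=0$. Suppose that every factor of $Q$ lying in some $\SO(1,n)$ or $\SU(1,n)$ is Fuchsian. Then the conditions in parts (1) and (2) of Theorem \ref{criteria} coincide: each Fuchsian factor must be active and have $V_i=0$.

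Thus $\Comm(\Z^2\rtimes\SL_2(\Z))$ is not linear. On the other hand, let two copies of $\SL_2(\Z)$ act on $M_2(\Z)$ by left and right multiplication. Then $V_1=V_2=0$, and
\[
\Comm\big(M_2(\Z)\rtimes(\SL_2(\Z)\times\SL_2(\Z))\big)\cong M_2(\Q)\rtimes\mathrm{GO}(\det)(\Q),
\]
where $\mathrm{GO}(\det)$ is the similitude group of the quadratic form $\det$.
\end{example}

\begin{example}
Let $Q\le\bS(\Q)$ be a torsion-free cocompact arithmetic lattice of $\SO(1,n)$ with $n\ge3$, where $\bS$ is $\Q$-simple. Let $A$ be a $Q$-invariant lattice in the Lie algebra $V$ of $\bS$ over $\Q$. Then $V$ is a vector space over the number field defining $Q$. Extending scalars from that field at the noncompact place gives $\mathfrak{so}(1,n)$. By Calabi--Weil rigidity \cite[Ch.~VII]{Rag}, $\cH^1(Q,V)=0$. So $\Comm(A\rtimes Q)$ is the group of $\Q$-points of an algebraic group, whatever the virtual first Betti number of $Q$ may be.

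For the trivial action we have instead
\[
\Comm(\Z\times Q)\cong\cH^1(Q,\Q)\rtimes(\Q^*\times\Comm(Q)),
\]
as in \cite{LM}. By Theorem \ref{criteria} and Lemma \ref{dichotomy}, this group is linear if and only if every finite index subgroup of $Q$ has finite abelianization.
\end{example}

\end{document}
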